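# Exponential convergence in entropy: hitting times, capacities, and the criterion for birth–death processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for exponential convergence in relative entropy. For reversible Markov processes, the time needed to halve the entropy is comparable to a hitting time, and the asymptotic rates in entropy and in uniform ergodicity satisfy exact hitting-time formulas. For Markov chains, reversible or not, the modified log-Sobolev constant is comparable to a nonlinear capacitary constant. For birth–death processes we compute both the entropy halving time and the modified log-Sobolev constant. All comparison constants are universal.

## 1. Introduction

Let $X$ be a non-explosive, right-continuous strong Markov process on a Polish space $E$. Assume that its semigroup $P_t$ preserves $C_b(E)$ and is reversible for a probability measure $\pi$ that is not a point mass. This includes all irreducible, positive recurrent, reversible chains on countable sets with at least two points.

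Let $\lambda$ be the spectral gap and $\pi_A=\pi(\cdot\mid A)$. For an open set $B$, let $\tau_B$ be the hitting time of $B^c$. We write $\asymp$ for equality up to universal factors. Put

$$\operatorname{Ent}f=\pi(f\log f)-\pi(f)\log\pi(f),\qquad \eta(t)=\sup_{0<\operatorname{Ent}f<\infty}\frac{\operatorname{Ent}P_tf}{\operatorname{Ent}f}.$$

Exponential convergence in entropy has two standard meanings.

* The bound $\eta(t)\le Ce^{-ct}$ holds for some $C,c>0$. Equivalently, $t_{\rm ent}:=\inf\{t:\eta(t)\le1/2\}$ is finite.
* The bound $\eta(t)\le e^{-\alpha t}$ holds for some $\alpha>0$. This is the *modified log-Sobolev inequality* (MLSI).

### Previous results

Mao and Wang [14] proved that the rate $\kappa$ in uniform ergodicity is at least $\min\{\lambda,1/M_H\}$, under a local heat kernel bound. Here $M_H$ is the largest mean hitting time of a bounded set $H$.

For finite reversible chains, two time scales are known to be hitting times:

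$$t_{\rm mix}\asymp\max_{\pi(B)\le1/2}\ \max_x\mathbb E_x\tau_B\quad\text{[1, 10, 18, 19]},\qquad \frac1\lambda\asymp\max_{\pi(B)\le1/2}\mathbb E_{\pi_B}\tau_B\quad\text{[11]}.$$

Hitting times also characterize the log-Sobolev inequality [7, 12] and the worst-case entropy mixing time [12]. The latter is finite only under uniform ergodicity. For $t_{\rm ent}<\infty$, known sufficient conditions include uniform ergodicity (see [5]), the MLSI, and hypercontractive bounds [9, 22].

For birth–death processes, Chen's table [8] collects explicit criteria for ten properties, including the Poincaré and log-Sobolev inequalities [4, 16] and uniform ergodicity. Exponential convergence in entropy appears in his diagram of ergodic properties but has no entry in the table. Caputo, Dai Pra and Posta [6] pointed out the lack of such a criterion and gave sufficient conditions. Polaczyk [20] gave necessary conditions and closely related sufficient ones. The general comparison of the MLSI with the log-Sobolev inequality [23] loses a factor that depends on the chain.

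To my knowledge, no characterization of $t_{\rm ent}$ or $\alpha$ up to universal constants was known, even for birth–death chains.

### Hitting times

In the next two definitions, $B$ ranges over open sets with $0<\pi(B)\le1/2$:

$$T=\sup\{\mathbb E_{\pi_A}\tau_B:\ A\subset B,\ \pi(A)\ge\pi(B)^2\},$$

$$T_*=\inf\{t:\ \pi(x:\mathbb E_x\tau_B>t)\le\pi(B)^2\text{ for all }B\}.$$

**Theorem A.** *There is a universal constant $C$ such that*
$$T_*\le T\le16\,t_{\rm ent}\le CT_*.$$

Uniform ergodicity requires fast exit from $B$ from every starting point. Entropy decay allows an exceptional set of measure $\pi(B)^2$.

The asymptotic rates can be found exactly. Let $\operatorname{rate}(F)=\liminf_{t\to\infty}-t^{-1}\log F(t)$, and let $\delta(t)=\sup_{x,A}|P_t(x,A)-\pi(A)|$, so that $\kappa=\operatorname{rate}(\delta)$. With $B$ open, $\pi(A)>0$ and $\sup\emptyset=0$, define

$$\chi(t)=\lim_{\varepsilon\downarrow0}\ \sup_{\pi(B)\le\varepsilon}\ \sup_x\mathbb P_x(\tau_B>t),\qquad 
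\psi(t)=\lim_{\varepsilon\downarrow0}\ \sup_{\substack{A\subset B\\ \pi(B)\le\varepsilon}}\frac{\log\pi(B)}{\log\pi(A)}\,\mathbb P_{\pi_A}(\tau_B>t).$$

**Theorem B.** *We have*
$$\kappa=\min\{\lambda,\operatorname{rate}(\chi)\},\qquad \operatorname{rate}(\eta)=\min\{2\lambda,\operatorname{rate}(\psi)\}.$$

In the reversible case, the first formula replaces the Mao–Wang inequality by an identity and needs no heat kernel bound. It is close in spirit to Wu's formulas for the essential spectral radius [24].

On a countable space, sets of small measure miss any fixed finite set $H$. Hence $\operatorname{rate}(\psi)\ge\operatorname{rate}(\chi)\ge1/M_H$, by the exponential moment bound in [14]. In particular, $\inf_HM_H=0$ gives both $\kappa=\lambda$ and $\operatorname{rate}(\eta)=2\lambda$.

### Capacities

The next theorem holds on any probability space $(E,\pi)$. Let $d(a,b)=a\log(a/b)-a+b$. For $f$ bounded away from $0$ and $\infty$, consider either of the functionals

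$$\mathcal I(f)=\int d(f(x),f(y))\,J(dx,dy)\qquad\text{or}\qquad \mathcal I(f)=\int\operatorname{Ent}_{\nu_y}(f)\,w(dy).$$

Here $J$ and $w$ are $\sigma$-finite measures and $\nu_y$ is a probability kernel. Put $\alpha=\inf\mathcal I(f)/\operatorname{Ent}f$, over $f$ with $\operatorname{Ent}f>0$.

* If $J(x,y)=\pi(x)q(x,y)$ for a stationary chain with jump rates $q$, reversible or not, then $\alpha$ is its MLSI constant.
* The second form covers block factorization of entropy. It also covers strong data processing, where $1-\alpha$ is the entropy contraction coefficient of a channel with input law $\pi$.

For $A\subset B$ with $p=\pi(A)>0$, define

$$\operatorname{Cap}(A,B)=\inf\{\mathcal I(g):\ p\le g\le1,\ g=1\text{ on }A,\ g=p\text{ off }B\},$$

$$\beta=\inf_{A\subset B,\ \pi(B)\le1/2}\frac{\operatorname{Cap}(A,B)}{\pi(A)\log(1/\pi(A))}.$$

**Theorem C.** $\ \beta/1080\le\alpha\le12\beta$.

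### Birth–death processes

Consider an irreducible, positive recurrent birth–death process on $\{0,\dots,N\}$, where $1\le N\le\infty$, with death rates $a_i$. Fix a median $m$ of $\pi$ and put

$$r_i=\frac1{\pi_ia_i},\qquad\mu_n=\sum_{i\ge n}\pi_i,\qquad L_n=\log\frac1{\mu_n}.$$

Given $n$ and $\theta>0$, run the recursion

$$u_n=0,\qquad u_{i-1}=u_i+\theta r_ie^{u_i}\quad(i=n,n-1,\dots,1).\tag{1}$$

For $n>m$, the value $u_m$ increases continuously from $0$ to $\infty$ with $\theta$. Let $\theta_n$ be the value of $\theta$ for which $u_m=L_n$. Set

$$\Gamma_+=\sup_{n>m}\frac{\mu_nL_n}{\theta_n},\qquad W_+=\sup_{n>m}\sum_{i=m+1}^nr_i\min\{\mu_i,\sqrt{\mu_n}\}.$$

Define $\Gamma_-$ and $W_-$ symmetrically on the left of $m$. Let $\Gamma=\max\Gamma_\pm$ and $W=\max W_\pm$.

**Theorem D.** *We have $1/\alpha\asymp\Gamma$ and $t_{\rm ent}\asymp W$. Moreover:*

1. *The MLSI holds if and only if there is $c>0$ such that, for every $n\ge1$, the recursion (1) with $\theta=c\mu_nL_n$ gives $u_0\le L_n$.*
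2. *The bound $\eta(t)\le Ce^{-ct}$ holds for some $C,c>0$ if and only if*
$$\sup_n\sum_{i=1}^nr_i\min\{\mu_i,\sqrt{\mu_n}\}<\infty.$$

Part 1 supplies the entropy entry for Chen's table, with no regularity assumption on the rates. In part 2, replacing the minimum by $\mu_n$ gives the known criterion for a spectral gap. Replacing it by $\mu_i$ gives the known criterion for uniform ergodicity.

## 2. Proofs of Theorems A and B

The idea of converting hitting estimates into mixing estimates through a maximal inequality is due to Basu, Hermon and Peres [3].

**Lemma 1** (Rota [21]). *Let $f$ be in $C_b$, or the indicator of an open set. Then $f^*=\sup_{s\ge0}|P_sf|$ is lower semicontinuous and $\|f^*\|_2\le2\|f\|_2$.*

*Proof.* Let $(Z_n)$ be the stationary chain with kernel $Q=P_\varepsilon$. By reversibility, $Q^nf(Z_n)$ is a reverse martingale. Its conditional expectation given $Z_0$ is $Q^{2n}f(Z_0)$. Doob's inequality therefore gives $\|\sup_n|Q^{2n}f|\|_2\le2\|f\|_2$.

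For $f\in C_b$, let $\varepsilon\to0$ dyadically and use the right-continuity of $s\mapsto P_sf(x)$. The function $f^*$ is a supremum of continuous functions. Finally, the indicator of an open set is an increasing limit of nonnegative functions in $C_b$. ∎

Note that $T_*>0$, since $\mathbb E_x\tau_B>0$ on $B$. If $T_*<\infty$ and $B$ is open with $\pi(B)\le1/2$, Markov's inequality gives

$$\mathbb P_x(\tau_B>t)\le T_*/t\quad\text{outside a set of measure at most }\pi(B)^2.\tag{2}$$

The next lemma is a general state space analogue of Hermon's bound [11].

**Lemma 2.** $1/\lambda\le6500\,T_*$.

*Proof.* Assume $T_*<\infty$. Let $\mathcal E(v)=\lim_{\varepsilon\downarrow0}(2\varepsilon)^{-1}\mathbb E_\pi(v(X_\varepsilon)-v(X_0))^2$ be the Dirichlet form. We first show that, for $v\in C_b$,

$$\mathbb E_\pi\sup_{s\le t}(v(X_s)-v(X_0))^2\le25\,t\,\mathcal E(v).\tag{3}$$

We use the forward–backward decomposition of [13]. Put $\varepsilon=t/n$, $Z_k=X_{k\varepsilon}$, $h=v-P_\varepsilon v$, and

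$$M_k=\sum_{j=1}^k\big(v(Z_j)-P_\varepsilon v(Z_{j-1})\big),\qquad M'_k=\sum_{j=k+1}^n\big(v(Z_{j-1})-P_\varepsilon v(Z_j)\big).$$

These are a martingale and a reverse martingale, and

$$2(v(Z_k)-v(Z_0))=M_k+M_k'-M_0'+h(Z_k)-h(Z_0).$$

By the spectral theorem, each of $\mathbb EM_n^2$, $\mathbb E(M_0')^2$ and $(n+1)\|h\|_2^2$ is at most $2t\mathcal E(v)$. By Doob's inequality, the maximum over $k$ of the absolute value of the right side has $L^2$ norm at most $7\sqrt{2t\mathcal E(v)}$. Refining the partition proves (3).

Now let $v\in C_b$ be nonnegative with $\pi(v>0)\le1/2$. With $\rho=5/4$ and $k\in\mathbb Z$, put

$$B_k=\{v>\rho^k\},\qquad p_k=\pi(B_k),\qquad v_k=(v-\rho^k)_+\wedge(\rho^k/4).$$

Since $\sum_k|v_k(x)-v_k(y)|=|v(x)-v(y)|$, we have $\sum_k\mathcal E(v_k)\le\mathcal E(v)$.

By (2), the event $\{X_0\in B_{k+1},\ \tau_{B_k}\le2T_*\}$ has $\mathbb P_\pi$-probability at least $\frac12(p_{k+1}-p_k/2)$. On this event, $v_k(X_s)$ falls from $\rho^k/4$ to $0$ by time $2T_*$. So (3) gives

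$$\rho^{2k}(p_{k+1}-p_k/2)\le1600\,T_*\mathcal E(v_k).$$

Let $S=\sum_k\rho^{2k}p_k$, which is finite. Summing gives $0.14\,S\le1600\,T_*\mathcal E(v)$. Hence

$$\pi(v^2)\le(\rho^2-1)S\le6500\,T_*\mathcal E(v).$$

For general $v\in C_b$, subtract a median and apply this to the positive and negative parts. This gives $\operatorname{Var}v\le6500\,T_*\mathcal E(v)$. Applying it to $P_tv$, and using the density of $C_b$ in $L^2$, proves the lemma. ∎

Let $\mathcal Z=\{z\in C_b:z\ge0,\ \pi(z)\le1\}$ and $e_s(z)=\pi((z-s)_+)$.

**Lemma 3.** *Let $z\in\mathcal Z$, $s\ge2$, $t>0$ and $m=e_{s/2}(z)$. There is an open set $B$ with $\pi(B)\le8ms^{-4/5}$ such that*
$$e_s(P_tz)\le s^{-1/10}m+\int(z(x)-s/2)_+\,\mathbb P_x(\tau_B>t)\,\pi(dx).$$

*Proof.* Put $g=(z-s/2)_+$ and $D=\{P_tz>s\}$. The set $D$ is open and $P_tg>s/2$ on it, so $\pi(D)\le2m/s$. By symmetry,

$$e_s(P_tz)\le\pi(1_DP_tg)=\pi(g\,P_t1_D).$$

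Let $B=\{1_D^*>s^{-1/10}\}$. Lemma 1 shows that $B$ is open and bounds its measure as claimed. Since $X_{\tau_B}\notin B$, the strong Markov property gives $P_t1_D(x)\le\mathbb P_x(\tau_B>t)+s^{-1/10}$. ∎

Put $\Phi(x)=x\log x-x+1$ and $\varphi(x)=\int_0^x(1+\log_+r)\,dr$. Define

$$\mathcal T_K(z)=\int_K^\infty e_s(z)\frac{ds}s,\qquad\mathcal N(z)=\pi(\varphi(z))=\pi(z)+\mathcal T_1(z).$$

For a probability density $f$, we have $\operatorname{Ent}f=\pi(\Phi(f))\ge\mathcal T_1(f)$. Also $\Phi(x)\le(x-1)^2$.

The next lemma shows that contraction of the upper tail, together with a spectral gap, gives entropy decay with arbitrarily small loss in the rate.

**Lemma 4.** *Let $K\ge2$ and $0<\theta<\vartheta<1$, with $e^{-2\lambda t}\le\vartheta$. Suppose that $\mathcal T_K(P_tz)\le\theta\mathcal N(z)$ for all $z\in\mathcal Z$. Then*
$$\eta(nt)\le C(n+1)^2\vartheta^n\qquad(n\ge0),$$
*where $C$ depends only on $K,\theta,\vartheta$.*

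*Proof.* Choose $M>K$ with $(1+\log M)/\log(M/K)\le\vartheta/\theta$. For bounded $y\ge0$, the monotonicity of $e_s(y)$ in $s$ gives

$$\mathcal N((y-M)_+)\le(1+\log M)e_M(y)+\mathcal T_M(y)\le\frac\vartheta\theta\,\mathcal T_K(y).\tag{4}$$

Let $f\in C_b$ be a probability density and put $h=\operatorname{Ent}f$. Define

$$w_0=f\wedge M,\quad z_0=(f-M)_+,\qquad w_j=(P_tz_{j-1})\wedge M,\quad z_j=(P_tz_{j-1}-M)_+.$$

Then $z_j\in\mathcal Z$, and

$$P_{nt}f=w+z_n,\qquad\text{where } w=\sum_{j=0}^nP_{(n-j)t}w_j.$$

By (4) and the hypothesis, $\mathcal N(z_j)\le C\vartheta^jh$. For $j\ge1$ it follows that $\operatorname{Var}w_j\le M\pi(z_{j-1})\le C\vartheta^jh$. Since $\Phi''\ge1/M$ on $(0,M]$, we also have $\operatorname{Var}w_0\le\pi((w_0-1)^2)\le2Mh$. The spectral gap and the triangle inequality now give

$$\pi((w-1)^2)=\operatorname{Var}w+\pi(z_n)^2\le C(n+1)^2\vartheta^nh.$$

For numbers $w,z\ge0$ we have $\Phi(w+z)\le4(w-1)^2+3\varphi(z)$. Indeed, if $1\le w+z\le1+2z$, then $\Phi(w+z)\le\Phi(1+2z)\le3\varphi(z)$. Otherwise $|w+z-1|\le2|w-1|$.

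Hence $\operatorname{Ent}P_{nt}f\le C(n+1)^2\vartheta^n\operatorname{Ent}f$. This extends to bounded $f$ by uniformly bounded approximation in $L^1$, and then to all $f$ by truncation. ∎

### Proof of Theorem A

**First inequality.** If the set $A=\{x:\mathbb E_x\tau_B>T\}\subset B$ had measure greater than $\pi(B)^2$, then $\mathbb E_{\pi_A}\tau_B>T$, contrary to the definition of $T$. So $T_*\le T$.

**Second inequality.** Take $t>t_{\rm ent}$ and $Q=P_{4t}$. Let $0<p=\pi(B)\le1/2$ and $L=\log(1/p)$. Suppose $g$ is a density with $\operatorname{Ent}g\le2L$. Then $\operatorname{Ent}Qg\le L/8$.

The relative entropy of Bernoulli$(3/4)$ with respect to Bernoulli$(p)$ is at least $L/6$. Indeed, this holds at $L=\log2$, and its derivative in $L$ is at least $1/2$. By data processing, $q:=\pi(1_BQg)\le3/4$.

Define the density $g'=\frac43\,1_BQg+1-\frac43q$. If $q=0$, then $g'=1$. Otherwise, convexity and the chain rule for entropy give

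$$\operatorname{Ent}g'\le\tfrac43q\operatorname{Ent}(1_BQg/q)\le\tfrac43(\operatorname{Ent}Qg+qL)\le2L.$$

Since $1_BQg\le\frac34g'$, the argument can be iterated. Starting from $g=1_A/\pi(A)$ with $\pi(A)\ge p^2$, we get $\mathbb P_{\pi_A}(\tau_B>4nt)\le(3/4)^n$. Thus $\mathbb E_{\pi_A}\tau_B\le16t$.

**Third inequality.** Assume $T_*<\infty$ and let $t=6500\,T_*$. Then $\lambda t\ge1$ by Lemma 2. Let $K$ be a large universal constant and $s\ge K$. The set $B$ of Lemma 3 then has measure at most $1/2$. Write

$$(z-s/2)_+\le\big((z-s/2)_+\wedge s^{3/2}\big)+(z-s^{3/2})_+.$$

Lemma 3, (2) and $m\le1$ give

$$e_s(P_tz)\le\Big(s^{-1/10}+\frac{T_*}t\Big)m+s^{3/2}\cdot64m^2s^{-8/5}+e_{s^{3/2}}(z)\le0.02\,e_{s/2}(z)+e_{s^{3/2}}(z).$$

Integrating against $ds/s$ gives $\mathcal T_K(P_tz)\le(0.02+\frac23)\mathcal N(z)$. Lemma 4, with $\theta=0.7$ and $\vartheta=0.8$, gives $t_{\rm ent}\le CT_*$. ∎

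### Proof of Theorem B

**Uniform ergodicity.** We have $\mathbb P_x(\tau_B>t)\le\delta(t)+\pi(B)$, so $\chi\le\delta$. Symmetry and interpolation give $e^{-\lambda t}\le\|P_t-\pi\|_{\infty\to\infty}\le2\delta(t)$. This proves the upper bound on $\kappa$.

Conversely, let $0<\omega<\min\{\lambda,\operatorname{rate}(\chi)\}$. There are $t_0,\varepsilon>0$ and $q<e^{-\omega t_0}$ such that $\sup_x\mathbb P_x(\tau_B>t_0)\le q$ whenever $\pi(B)\le\varepsilon$. By the Markov property, $\sup_x\mathbb E_xe^{\omega\tau_B}\le C_1$ uniformly over these $B$.

Let $f\in C_b$ with $|f|\le1$ and $\pi(f)=0$. By Lemma 1,

$$F:=\sup_se^{\omega s}|P_sf|\le\sum_{n\ge0}e^{\omega(n+1)}(P_nf)^*$$

satisfies $\|F\|_2\le C_2$, with $C_2$ independent of $f$. Put $R=C_2/\sqrt\varepsilon$. The open set $B=\{F>R\}$ has measure at most $\varepsilon$. The strong Markov property gives

$$|P_tf(x)|\le\mathbb P_x(\tau_B>t)+R\,\mathbb E_xe^{-\omega(t-\tau_B)}\le(1+R)C_1e^{-\omega t}.$$

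Hence $\kappa\ge\omega$.

**Entropy.** Linearizing at $f=1$ gives $\eta(t)\ge e^{-2\lambda t}$. Data processing gives

$$\mathbb P_{\pi_A}(X_t\in B)\log\frac1{\pi(B)}\le\eta(t)\log\frac1{\pi(A)}+\log2,$$

so $\psi\le\eta$. This proves the upper bound on $\operatorname{rate}(\eta)$.

Conversely, let $0<\omega<\omega'<\min\{2\lambda,\operatorname{rate}(\psi)\}$. Fix $t$ so large that $\varepsilon=e^{-\omega't}$ satisfies

$$\psi(t)<\varepsilon<\tfrac14,\qquad\theta:=\varepsilon+4\varepsilon\log\frac e{4\varepsilon}<e^{-\omega t}.$$

Choose $K\ge2$ with $8K^{-4/5}\le K^{-1/2}$ and $K^{-1/10}+2/K\le\varepsilon$. Take it so large that the supremum defining $\psi(t)$, restricted to $\pi(B)\le K^{-1/2}$, is at most $\varepsilon$.

Apply Lemma 3 with $s\ge K$. If $m=0$ then $e_s(P_tz)=0$, so assume $m>0$. With $A_r=B\cap\{z>r\}$, the integral in that lemma equals

$$\int_{s/2}^\infty\pi(A_r)\,\mathbb P_{\pi_{A_r}}(\tau_B>t)\,dr.$$

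The levels with $\pi(A_r)\le m/r^2$ contribute at most $2m/s$. For the other levels, since $\pi(B)\le ms^{-1/2}$,

$$\mathbb P_{\pi_{A_r}}(\tau_B>t)\le\varepsilon\,\frac{\log(1/m)+2\log r}{\log(1/m)+\frac12\log s}\le\frac{4\varepsilon\log(2r)}{\log s}.$$

Therefore

$$e_s(P_tz)\le\varepsilon\,e_{s/2}(z)+\int_{s/2}^\infty\pi(z>r)\min\Big\{1,\frac{4\varepsilon\log(2r)}{\log s}\Big\}dr.$$

The integral of the minimum against $ds/s$ over $1<s<2r$ is $4\varepsilon\log\frac e{4\varepsilon}\cdot\log(2r)$. Since $\log(2r)\le\varphi'(r)$, we obtain $\mathcal T_K(P_tz)\le\theta\mathcal N(z)$. Lemma 4 with $\vartheta=e^{-\omega t}$, and the monotonicity of $\eta$, give $\operatorname{rate}(\eta)\ge\omega$. ∎

## 3. Proof of Theorem C

### Upper bound

Let $g$ be admissible for $\operatorname{Cap}(A,B)$, with $p=\pi(A)\le1/2$. Put $L=\log(1/p)$, $b=\pi(B^c)$ and $s=(1-p)/2$.

Let $e^h$ equal $1+sb/p$ on $A$, equal $1$ on $B\setminus A$, and equal $1-s$ off $B$. Then $\pi(e^h)=1$. The entropy inequality and the concavity of the logarithm give

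$$\operatorname{Ent}g\ge\pi(gh)\ge pb\log\big((1+s/p)(1-s)\big)=2pb\log\cosh(L/2)\ge\frac{pbL}6.\tag{5}$$

The last step uses the convexity of $\log\cosh$ and $\log(9/8)\ge\frac16\log2$. Taking $b\ge1/2$ gives $\alpha\le12\beta$.

### Lower bound

We adapt Maz'ya's truncation method [15], used for log-Sobolev inequalities in [2]. Ordinary truncations lose the logarithm in $\mathcal I$. To keep it, we square them.

Put $\Psi(a,b)=(a-b)\log(a/b)$. For $a\ge b$, the formulas $d(a,b)=\int_b^a\log(r/b)\,dr$ and $d(b,a)=\int_b^a(1-b/r)\,dr$ give

$$\frac{(a-b)^2}{2a}\le\frac{\Psi(a,b)}2\le d(a,b)\le\Psi(a,b),\qquad\frac{(a-b)^2}{2a}\le d(b,a)\le\frac{(a-b)^2}a.\tag{6}$$

Truncating both arguments at the same level, from above or below, does not increase $d$.

Fix $f$ with $\pi(f)=1$. There is a measure $\Lambda$ on $(0,\infty)^2$ such that

$$\mathcal I(f)=\int d(a,b)\,d\Lambda,\qquad\mathcal I(G\circ f)\le\int d(G(a),G(b))\,d\Lambda$$

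for every Borel function $G$ bounded away from $0$ and $\infty$. For the first form of $\mathcal I$, take the image of $J$ under $(x,y)\mapsto(f(x),f(y))$. For the second, take the image of $\nu_y(dx)w(dy)$ under $(x,y)\mapsto(f(x),\nu_y(f))$, and use $\operatorname{Ent}_\nu g=\min_c\nu(d(g,c))$.

**Step 1: the test inequality.** For $x,y\in[0,1]$ and $\ell>0$, set

$$D_\ell(x,y)=\begin{cases}(x^2-y^2)\min\{\ell,\,2\log(x/y)\},&x>y,\\ 4(x-y)^2,&x\le y.\end{cases}$$

Let $\xi:(0,\infty)\to[0,1]$ satisfy $\pi(\xi(f)>0)\le1/2$, and put $p=\pi(\xi(f)=1)$. We claim that

$$\beta p\ell\le\int D_\ell(\xi(a),\xi(b))\,d\Lambda\qquad\text{for }0<\ell\le\log(1/p).\tag{7}$$

We may assume $p>0$. For $\ell=\log(1/p)$, use the admissible function $\max\{\xi(f)^2,p\}$ and (6). For smaller $\ell$, note that $D_\ell/\ell$ is nonincreasing in $\ell$.

We also have

$$D_\ell(x,y)\le6(x-y)^2\ \text{ if }x\le2y,\qquad D_\ell(x,y)\le3\ell(x-y)^2\ \text{ if }x>2y.\tag{8}$$

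**Step 2: variance.** Taking $\ell=\log2$ in (7) and (8) gives $\beta p\le9\int(\xi(a)-\xi(b))^2d\Lambda$.

Let $v\ge0$ be bounded with $\pi(v(f)>0)\le1/2$. Apply the last bound to $\xi_k=(2^{-k}v-1)_+\wedge1$ for $k\in\mathbb Z$. Since $\sum_k4^k(\xi_k(a)-\xi_k(b))^2\le(v(a)-v(b))^2$,

$$\beta\,\pi(v(f)^2)\le12\beta\sum_k4^k\pi(v(f)\ge2^{k+1})\le108\int(v(a)-v(b))^2d\Lambda.$$

Split $f\wedge4$ at a median and use (6). This gives

$$\beta\operatorname{Var}(f\wedge4)\le108\int(a\wedge4-b\wedge4)^2d\Lambda\le864\,\mathcal I(f).\tag{9}$$

**Step 3: the upper tail.** For $s\ge2$, let $\xi_s(a)=\min\{1,(a-2)_+/s\}$. Define

$$k(a,b)=\int_2^\infty D_{\log(s+2)}(\xi_s(a),\xi_s(b))\,ds.$$

We claim that

$$k(a,b)\le108\,d(a,b)\qquad\text{for all }a,b>0.\tag{10}$$

After truncating from below at $2$, it suffices to bound $k(a,b)$ and $k(b,a)$ for $a=2+u$ and $b=2+v$, where $u>v\ge0$. Write $x=\xi_s(a)$, $y=\xi_s(b)$ and $U=u\vee2\ge a/2$. Since $x-y\le(u-v)/(U\vee s)$,

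$$\int_2^\infty(x-y)^2ds\le\frac{2(u-v)^2}U\le\frac{4(a-b)^2}a.\tag{11}$$

With (6), this gives $k(b,a)\le32\,d(b,a)$. For $k(a,b)$ there are three cases.

* **$u\le2v$.** Then $x\le2y$, so (8) and (11) give $k(a,b)\le48\,d(a,b)$.

* **$v\ge2$.** Then $x/y\le u/v\le(a/b)^2$. Since $\int_0^\infty(x^2-y^2)\,ds=2(u-v)$, we get $k(a,b)\le8\Psi(a,b)$.

* **$v<2$ and $u>2v$.** Here
$$k(a,b)\le u^2\int_2^\infty\frac{\log(2s)}{(U\vee s)^2}ds\le u^2\,\frac{2\log(2U)+1}U\le\frac{6u^2\log U}U.$$
We have $a-b\ge u/2$. If $u\le4$, then $\Psi(a,b)\ge u^2/24$ and $(\log U)/U\le1/e$. If $u>4$, then $a/b\ge(u+2)/4\ge u^{1/4}$, so $\Psi(a,b)\ge\frac18u\log u$. Either way, $k(a,b)\le54\Psi(a,b)$.

By (6), this proves (10).

Markov's inequality gives $\pi(f>2)\le1/2$ and $\pi(f\ge s+2)\le1/(s+2)$. So (7) applies to $\xi_s$ with $\ell=\log(s+2)$. Put

$$H:=\pi\big(\Phi(f)-\Phi(f\wedge4)\big)=\int_2^\infty\pi(f\ge s+2)\log(s+2)\,ds.$$

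Integrating (7) over $s$ and using (10) gives $\beta H\le108\,\mathcal I(f)$.

**Step 4: conclusion.** We have $\pi((f-4)_+)\le\min\{1,H\}$. Therefore

$$\operatorname{Ent}f\le H+\pi\big((f\wedge4-1)^2\big)\le2H+\operatorname{Var}(f\wedge4).$$

Together with (9), this gives $\beta\operatorname{Ent}f\le1080\,\mathcal I(f)$. ∎

## 4. Proof of Theorem D

Here $\mathcal I(g)=\sum_i\Psi(g_i,g_{i-1})/r_i$. Let $R(j,k)$ be the sum of the $r_i$ over the edges between $j$ and $k$.

For $n>m$, the recursion (1) gives $L_n\ge\theta_nR(m,n)$. Also $\min\{\mu_i,\sqrt{\mu_n}\}\ge\mu_n$ for $i\le n$. Hence $\mu_nR(m,n)\le\min\{\Gamma,W\}$, and the same holds on the left of $m$.

If $\pi(B)\le1/2$, choose a median $l\in B^c$ of $\pi_{B^c}$. Both $\{i\le l\}$ and $\{i\ge l\}$ have $\pi$-measure at least $1/4$, so

$$R(l,m)\le4\min\{\Gamma,W\}.\tag{12}$$

### The modified log-Sobolev constant

**A test function.** Fix $n>m$ and let $u$ solve (1) with $\theta=\theta_n$. Put $g_i=\max\{e^{-2u_i},\mu_n\}$ on $[m,n]$, and extend $g$ by constants on both sides. Then

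$$\frac{\Psi(g_i,g_{i-1})}{r_i}\le2\theta_ne^{u_i}(e^{-2u_i}-e^{-2u_{i-1}})\le4\theta_n(e^{-u_i}-e^{-u_{i-1}}).$$

The sum telescopes, so $\mathcal I(g)\le4\theta_n$. The function $g$ is admissible for $A=\{i\ge n\}$ and $B=\{i>m\}$. The same construction works on the left. Hence $\beta\le4/\Gamma$.

The converse rests on a comparison with the recursion.

**Lemma 5.** *Let $n>m$ and $h\ge1/3$. If $g>0$, $g_n=1$ and $g_m\le e^{-h}$, then*
$$\mathcal I(g)\ge\frac{\theta_n}e\min\Big\{\frac12,\frac h{12L_n}\Big\}.$$

*Proof.* Let $u$ be as above. Put

$$v=-\log g,\qquad\zeta_i=(v_{i-1}-v_i)_+,\qquad\varepsilon_i=\frac{e\,\Psi(g_i,g_{i-1})}{\theta_nr_i},\qquad\varepsilon=\sum_{i=m+1}^n\varepsilon_i.$$

Then $\mathcal I(g)\ge\theta_n\varepsilon/e$, so we may assume $\varepsilon\le1/2$. We show by downward induction that

$$v_j\le\sqrt{\varepsilon u_j}+\varepsilon u_j\qquad(m\le j\le n).\tag{13}$$

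This holds at $j=n$. Suppose it holds at every $i$ with $j<i\le n$. For these $i$, it implies $v_i\le u_i+1$. Using $1-e^{-\zeta}\ge\zeta/(1+\zeta)$, we get

$$\frac{\zeta_i^2}{1+\zeta_i}\le e^{v_i}\Psi(g_i,g_{i-1})\le\varepsilon_i\theta_nr_ie^{u_i}=\varepsilon_i(u_{i-1}-u_i).$$

Therefore $\zeta_i\le\sqrt{\varepsilon_i(u_{i-1}-u_i)}+\varepsilon_i(u_{i-1}-u_i)$. Summing over $j<i\le n$ and applying Cauchy–Schwarz proves (13) at $j$.

At $j=m$ we obtain $h\le\sqrt{\varepsilon L_n}+\varepsilon L_n$. So $\varepsilon L_n\ge\min\{h/2,h^2/4\}\ge h/12$. ∎

Assume $\Gamma<\infty$. Let $g$ be admissible for an arbitrary pair $A\subset B$ with $\pi(B)\le1/2$. Put $p=\pi(A)$ and $L=\log(1/p)$.

**Case $g_m>\sqrt p$.** The point $l$ in (12) has $g_l=p$. Since $\Psi(a,b)\ge4(\sqrt a-\sqrt b)^2$, Cauchy–Schwarz gives

$$\mathcal I(g)\ge\frac{4(p^{1/4}-p^{1/2})^2}{R(l,m)}\ge\frac{p(e^{L/4}-1)^2}\Gamma\ge\frac{pL}{24\Gamma}.$$

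**Case $g_m\le\sqrt p$.** Then $m\notin A$, so at least half the mass of $A$ lies on one side of $m$, say the right. Let $n$ be the first point of $A$ on that side. Then $p/2\le\mu_n\le1/2$, and the concavity of $x\log(1/x)$ gives $\mu_nL_n\ge pL/2$. Lemma 5 with $h=L/2$ gives

$$\mathcal I(g)\ge\frac1{e\Gamma}\min\Big\{\frac{\mu_nL_n}2,\frac{\mu_nL}{24}\Big\}\ge\frac{pL}{131\,\Gamma}.$$

Thus $1/(131\Gamma)\le\beta\le4/\Gamma$, and Theorem C gives $1/\alpha\asymp\Gamma$.

**Part 1.** If the stated condition holds, then $u_m\le u_0\le L_n$, so $\Gamma_+\le1/c$. Also $\Gamma_-<\infty$, since it is a maximum of finitely many terms. Hence $\alpha>0$.

Conversely, suppose $\alpha>0$. Let $\theta_n^0$ be the value of $\theta$ for which $u_0=L_n$. Build the test function above with $0$ in place of $m$. For $n>m$, inequality (5) gives $\alpha\pi_0\mu_nL_n/6\le4\theta_n^0$. The finitely many $n\le m$ are covered by decreasing $c$.

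### The entropy halving time

For $x,y>k$, the classical Green function of the chain killed at $k$ is $\pi_yR(k,x\wedge y)$. So, starting at $x>k$, the expected time spent in a set $S$ before hitting $k$ is

$$\sum_{i=k+1}^xr_i\,\pi(S\cap\{y\ge i\}).\tag{14}$$

The symmetric formula holds for $x<k$.

**Upper bound.** Let $0<p=\pi(B)\le1/2$. By (12) and (14), $\mathbb E_m\tau_B\le pR(l,m)\le2W$. For $x>m$ with $\mu_x>p^2/2$, it follows that

$$\mathbb E_x\tau_B\le\sum_{i=m+1}^xr_i\min\{\mu_i,p\}+\mathbb E_m\tau_B\le(\sqrt2+2)W.$$

The remaining points to the right of $m$ have total mass at most $p^2/2$. The same argument applies on the left. Hence $T_*\le4W$.

**Lower bound.** Fix $n>m$. Let $k\ge m$ be the least index with $\mu_{k+1}\le\sqrt{\mu_n}$. Taking $A=\{i\ge n\}$ and $B=\{i>k\}$, formula (14) gives $\sum_{i=k+1}^nr_i\mu_i\le T$.

If $k>m$, the other terms in the sum defining $W_+$ add up to at most $\mu_kR(m,k)$. Let $v_i=R(m,i\wedge k)$ for $i>m$, and $v_i=0$ otherwise. This function has energy $R(m,k)$ and variance at least $\frac12\mu_kR(m,k)^2$. So $\mu_kR(m,k)\le2/\lambda$.

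Thus $W\le T+2/\lambda$. Lemma 2 and Theorem A now give $t_{\rm ent}\asymp W$. Part 2 follows because only finitely many edges lie to the left of $m$. ∎

## 5. Two examples

**Iterated logarithms of every depth occur.** On $\{0,\dots,k\}$, let all nearest-neighbour rates be $1$, except that the rate from $0$ to $1$ is $\varepsilon$. Fix $k$ and let $\varepsilon\to0$.

Then $m=0$, all $r_i$ equal $r=(1+k\varepsilon)/\varepsilon$, and $\mu_n=(k-n+1)/r$. The recursion is $u\mapsto u+ye^u$ with $y=\theta r$. After $n$ steps, the $(n-1)$-fold logarithm of $u$ is asymptotic to $y$ as $y\to\infty$. Hence $\theta_nr\sim\log^{(n)}(1/\varepsilon)$, where $\log^{(n)}$ is the $n$-fold logarithm. For small $\varepsilon$, Theorem D gives

$$\alpha\asymp\frac{\log^{(k)}(1/\varepsilon)}{\log(1/\varepsilon)}.$$

This explains why the criterion takes the form of a recursion rather than a Hardy-type sum. For $k=2$, compare Münch's three-state example [17].

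**Entropy decay with a prefactor is a distinct property.** Let $\pi_n=2^{-n-1}$. The known criteria give a spectral gap exactly when $\inf a_n>0$, and uniform ergodicity exactly when $\sum1/a_n<\infty$. Theorem D gives

$$t_{\rm ent}<\infty\iff\sup_n\sum_{i=n}^{2n}\frac1{a_i}<\infty.$$

So $a_n\equiv1$ has a spectral gap but $t_{\rm ent}=\infty$.

Now take $a_n=n$, except that $a_n=1$ when $n$ is a power of $2$. Then $t_{\rm ent}<\infty$ and uniform ergodicity fails. The MLSI also fails. Indeed, for any $c>0$ and any large power of two $n$, the recursion with $\theta=c\mu_nL_n$ gives $u_{n-2}\ge cL_n4^{cn}/(n-1)>L_n$.
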